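# Noncommutative Pierce duality without expectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bice proved that Steinberg rings are equivalent to ringoid bundles over Hausdorff ample groupoids having an invertible element in every fibre. We extend this duality to non-Hausdorff bases, to fibres without invertible elements, and to ample categories and semicategories. We also enlarge the class of morphisms. On the algebraic side the expectation disappears and is replaced by a local independence axiom. As an application, we characterise twisted Steinberg algebras with no Hausdorff assumption.

## 1. Introduction

Pierce [P] and Dauns–Hofmann [DH] represented biregular rings by bundles of rings over Stone spaces. The strongest extensions known to us are the following.

* Bice [B] proved an equivalence between *Steinberg rings* and ringoid bundles over **Hausdorff** ample **groupoids** with an **invertible** element in every fibre. A Steinberg ring is a ring with two distinguished subsemigroups and an expectation.
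* Armstrong et al. [A+] characterised twisted Steinberg algebras of Hausdorff ample groupoids under the local bisection hypothesis. Brownlowe, Clark, Lin and Naingue [BCLN] removed that hypothesis, using an inverse semigroup and an expectation.
* Bice, Jones and Kudryavtseva [BJK] characterised untwisted Steinberg algebras of Hausdorff ample semicategories. A linearly extended meet operation takes the place of the expectation.

There are also related results for non-Hausdorff bases. Kudryavtseva [K] proved a duality between ample categories and Boolean restriction semigroups. Gonçalves and Steinberg [GS] identified groupoid algebras with sheaf coefficients with skew inverse semigroup rings, where an action is part of the given data. Exel and Pitts [EP] treated C\*-algebras of topologically free groupoids.

Our main result, Theorem A, removes all three boldface hypotheses from Bice's ring duality at once. What remains is a nonvanishing condition on products of fibres. This is automatic in his setting and, by Section 9, cannot be dropped. Theorem B locates Bice's duality inside ours. Theorem C characterises twisted Steinberg algebras over commutative rings, allowing twists, semicategories and non-Hausdorff bases together. We do not treat Bice's companion duality for semigroups without addition.

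For a non-Hausdorff groupoid, restriction to the unit space does not preserve the section ring, so the canonical expectation is unavailable. We instead localise the ring as a module over the unit space, as in [P] and [S1]. The arrows are then recovered from the *additive* structure of the stalks. Here we use Krasner's idea [Kr] that a grading is determined by its set of homogeneous elements. Axioms (P3) and (P4) below are local versions of his axioms.

## 2. Definitions and results

Rings are associative and need not be unital.

### Bundles

Let $X$ be a locally compact Hausdorff space with a basis of compact open sets. Let $X^+=X\sqcup\{\infty\}$ be its one-point compactification. An *ample semicategory* with unit space $X$ is a space $G$, not necessarily Hausdorff, containing $X$ as an open subspace and equipped with:

* a local homeomorphism $d:G\to X$ and a continuous map $r:G\to X^+$, both the identity on $X$;
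* a continuous associative product $gh$, defined when $d(g)=r(h)$, such that $d(gh)=d(h)$, $r(gh)=r(g)$, and the points of $X$ are identities.

Here $r(g)=\infty$ means that $g$ has no range unit, as is allowed in [BJK]. If this never happens, $G$ is a *category*. If all arrows are invertible, $G$ is a *groupoid*.

A *slice* is a compact open set on which $d$ is injective. Slices are Hausdorff and form a basis. A product $UV$ of slices is a slice, because it is the image of a continuous section of $d$ over the compact open set $d(V\cap r^{-1}(d(U)))$.

In a groupoid, inversion is automatically continuous. Indeed, let $V$ be a slice containing $g^{-1}$. For $g'$ near $g$, the element $h'\in V$ with $d(h')=r(g')$ depends continuously on $g'$, and $h'g'$ lies in the open set $X$. So our groupoids are the usual ample groupoids.

A *ringoid bundle* over $G$ is a sheaf of abelian groups $p:F\to G$, viewed as an étale space. It carries a continuous, associative, biadditive product $F_g\times F_h\to F_{gh}$ and a continuous section $x\mapsto 1_x\in F_x$ of identities over $X$. We write $F_gF_h$ for the additive span of the products.

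For a slice $U$, let $\Gamma(U)$ be the group of continuous sections over $U$, extended by zero to $G$. Put
$$S(F)=\bigcup_U\Gamma(U),\qquad A(F)=\sum_U\Gamma(U),\qquad Z(F)=\{1_K:K\subseteq X\text{ compact open}\}.$$
Convolution, $ab(k)=\sum_{gh=k}a(g)b(h)$, satisfies $\Gamma(U)\Gamma(V)\subseteq\Gamma(UV)$ and makes $A(F)$ a ring.

Call $F$ *nondegenerate* if, for all slices $U_1,U_2,U_3$, there are finite sets $T_i\subseteq\Gamma(U_i)$ with the following property: for every composable $(g_1,g_2,g_3)\in U_1\times U_2\times U_3$,
$$t_1(g_1)\,t_2(g_2)\,t_3(g_3)\neq0\quad\text{for some }t_i\in T_i.$$
It suffices to check this near each composable triple. Indeed, the composable triples in $U_1\times U_2\times U_3$ form a compact set, and sections over subslices extend by zero. Taking $U_2=U_3=d(U_1)$ shows that a nondegenerate bundle has, over each slice, finitely many sections with no common zero.

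There are two main classes of examples.

1. If the zero section is closed, nondegeneracy just says that $F_gF_hF_k\ne0$ for all composable triples. This covers constant bundles of nonzero unital rings and their twisted versions. It also covers graded domains with nonzero components, such as the $\mathbb Z$-graded Weyl algebra.

2. Call $F$ *saturated* if $G$ is a groupoid and $0\ne1_{d(g)}\in F_{g^{-1}}F_g$ for all $g$. Then $F_{gh}=F_{gh}F_{h^{-1}}F_h=F_gF_h$. Write $1_{d(g)}$ as a sum of products and extend the factors to local sections. This shows that $g$ lies in a slice $U$ with
$$\textstyle\sum_j b_jc_j=1_{d(U)},\qquad b_j\in S(F),\quad c_j\in\Gamma(U).\tag{1}$$
For $g'\in U$, no nonzero element with range $d(g')$ is killed by all the $c_j(g')$. Applying this three times, starting from an identity, shows that $F$ is nondegenerate.

### Morphisms of bundles

Let $F_\circ$ be the quotient space of $F$ in which each $0_g$ is identified with $0_{d(g)}$. A *morphism* $F\to F'$ consists of a continuous map $f:X'^+\to X^+$ with $f(\infty)=\infty$ and a continuous map
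$$\{(c,y)\in F\times X':d(p(c))=f(y)\}\to F'_\circ,\qquad(c,y)\mapsto\beta_y(c).$$
Whenever $d(h)=f(y)$, we require the following.

* **(M1)** $\beta_y$ maps $F_h$ additively into some $F'_{h'}$ with $d(h')=y$, and $\beta_y(1_{f(y)})=1_y$.
* **(M2)** Let $c\in F_h$. If $\beta_y(c)=0$, then $\beta_y(bc)=0$ whenever $bc$ is defined. If $0\neq\beta_y(c)\in F'_{h'}$, then $f(r(h'))=r(h)$, and $\beta_y(bc)=\beta_{r(h')}(b)\beta_y(c)$ whenever $bc$ is defined.

The composite of $(f,\beta)$ and $(f',\beta')$ consists of $f\circ f'$ and the maps $\beta'_v\circ\beta_{f'(v)}$. These morphisms are linear versions of the cofunctors used in [K]; see Proposition 6.2.

### Triples

A *Boolean set* in a ring $A$ is a set $Z\ni0$ of commuting idempotents closed under $wz$, $w-wz$ and $w\vee z=w+z-wz$. We write $w\le z$ if $w=wz$.

Let $S\supseteq Z$ be a multiplicative subsemigroup with $S=-S$ that generates $A$ additively. A *block* is a finite nonempty set $T\subseteq S$ with $T+T\subseteq S$.

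We call $(A,S,Z)$ a *Pierce triple* if the following hold, where $s,t,u,s_i\in S$ and $w,z,z_i\in Z$.

* **(P1)** $s\in sZ$ and $Zs\subseteq sZ$.
* **(P2)** If $wz=0$, then $sw+tz\in S$.
* **(P3)** If $s+t,\ t+u\in S$, then $(s+u)z\in S$ for some $z$ with $tz=t$.
* **(P4)** If $n\ge2$ and $s_1+\dots+s_n=0$, then every element of $Z$ is a finite join of elements $z$ such that $(s_i+s_j)z\in S$ for some $i\ne j$.
* **(P5)** For all $s_1,s_2,s_3$ there are blocks $T_i\ni s_i$ and elements $z_i$ such that
$$s_1=s_1z_1,\qquad z_1s_2=z_1s_2z_2,\qquad z_2s_3=z_2s_3z_3,$$
and $T_1T_2T_3w\ne\{0\}$ whenever $0\ne w\le z_3$.

A *homomorphism* of triples is any ring homomorphism $\pi$ with $\pi(S)\subseteq S'$ and $\pi(Z)\subseteq Z'$.

**Theorem A.** *The assignment $F\mapsto(A(F),S(F),Z(F))$ is an equivalence from the category of nondegenerate ringoid bundles over ample semicategories to the category of Pierce triples. Every isomorphism of triples is induced by isomorphisms $G\to G'$ and $F\to F'$ that are homeomorphisms.*

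For groupoids, (P5) can be replaced by a condition resembling biregularity.

* **(R)** Each $s\in S$ lies in a block $T$ for which there is $e\in Z\cap\sum_{t\in T}At$ with $te=t$ for all $t\in T$.

Put
$$D=\{s\in S:s+Z\subseteq S\},$$
$$S^\dagger=\{u\in S:\text{there is }v\in S\text{ with }uvu=u,\ vuv=v\text{ and }uv,vu\in Z\}.$$

**Theorem B.** *Triples satisfying (P1)–(P4) and (R) are Pierce triples. They correspond exactly to saturated bundles over ample groupoids, Hausdorff or not. Moreover, for any Pierce triple with bundle $F\to G$:*

1. *$G$ is a category if and only if $s\in Zs$ for all $s\in S$.*
2. *Every fibre contains an invertible element if and only if $S^\dagger D$ generates $A$ additively.*
3. *$X$ is closed in $G$ if and only if for each $s\in S$ there is $z\in Z$ with $sZ\cap D=szZ$.*

*Bice's duality is the restriction of Theorem A to the triples satisfying the conditions in 2 and 3, and to the homomorphisms commuting with restriction of sections to $X$.*

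## 3. Germs

In this section $(A,S,Z)$ satisfies (P1) and (P2).

Let $X^+$ be the space of maps $x:Z\to\{0,1\}$ preserving $0$, products and joins. Let $\infty$ be the zero map and put $X=X^+\setminus\{\infty\}$. By Stone duality, $z\mapsto X_z=\{x:x(z)=1\}$ identifies $Z$ with the compact open subsets of $X$.

By (P1), each $a\in A$ satisfies $a=az$ for some $z\in Z$. For $x\in X$, define the left $A$-module
$$A_x=A/\{a:az=0\text{ for some }z\text{ with }x\in X_z\},$$
and put $A_\infty=0$. Write $a_x$ for the class of $a$, called its *germ*, and $S_x$ for the image of $S$. Then $(az)_x=x(z)a_x$. All $z$ with $x\in X_z$ have the same nonzero germ, denoted $1_x$.

If $a_x=b_x$, then $a$ and $b$ have equal germs near $x$. Hence the relation $a_x\in S_x$ also extends to a neighbourhood of $x$. We call these facts *persistence*. In particular, $\sigma(a)=\{x:a_x\ne0\}$ is closed. It lies in some $X_z$, so it is compact.

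**Lemma 3.1.**

(a) *If all germs of $a$ vanish, then $a=0$.*

(b) *If $a_x\in S_x$ for all $x$ in a compact set $K$, then $az\in S$ for some $z$ with $K\subseteq X_z$. In particular, $a\in S$ if $a_x\in S_x$ for all $x$.*

(c) *Suppose $\xi(x)\in S_x$ vanishes outside a compact set and agrees near each point with the germs of some element of $S$. Then $\xi(x)=s_x$ for all $x$, for a unique $s\in S$.*

*Proof.* The sets $\{z:az=0\}$ and $\{z:az\in S\}$ are closed under joins. For the second, apply (P2) to $a(w\vee z)=(aw)w+(az)(z-wz)$. Also, $a_x=s_x$ with $s\in S$ means that $az=sz\in S$ for some $z$ with $x\in X_z$. Compactness now gives (a) and (b).

For (c), cover the compact set by finitely many disjoint sets $X_{z_i}$ on which $\xi$ agrees with some $s_i\in S$. Take $s=\sum s_iz_i$. ∎

**Lemma 3.2.** *Axioms (P3) and (P4) hold if and only if every $A_x$ is a direct sum of nonzero subgroups whose union is $S_x$. These subgroups are then unique: nonzero $c,c'\in S_x$ lie in the same one exactly when $c+c'\in S_x$.*

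*Proof.* The last assertion is clear. Assume (P3) and (P4). For nonzero $c,c'\in S_x$, write $c\sim c'$ if $c+c'\in S_x$.

Suppose $c\sim c'\sim c''$. Lift these germs to $s,t,u\in S$. After multiplying by a suitable idempotent, we may assume that $s+t,t+u\in S$. Take $z$ from (P3). Since $tz=t$ and $t_x\ne0$, we have $x\in X_z$, so $c\sim c''$. Also $c\sim-c\sim c$. Thus $\sim$ is an equivalence relation.

If $c\sim c'$ and $c+c'\ne0$, then $c+c'\sim-c'\sim c'$. So each class, together with $0$, is a subgroup. These subgroups generate $A_x$.

Suppose $c_1+\dots+c_n=0$, with the $c_i$ in distinct classes. Then $n\geq2$, and the relation lifts to a relation $s_1+\dots+s_n=0$ with $s_i\in S$. Axiom (P4) gives $c_i\sim c_j$ for some $i\neq j$, a contradiction. So the sum is direct.

Conversely, assume that the decompositions exist. In (P3), for each $x\in\sigma(t)$ both $s_x$ and $u_x$ lie in the summand containing $t_x$. Apply Lemma 3.1(b) to $s+u$ and $K=\sigma(t)$. The resulting $z$ satisfies $tz=t$ by Lemma 3.1(a).

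In (P4), at each $x$ either some $(s_i)_x$ vanishes or two of these germs lie in the same summand. In both cases $(s_i+s_j)_x\in S_x$ for some $i\ne j$. Persistence and compactness give (P4). ∎

For the rest of this section assume (P1)–(P4). Call these summands *components*, and index them as
$$A_x=\bigoplus_{g\in G_x}F_g.$$
Let $G=\bigsqcup_xG_x$, with $d(g)=x$ for $g\in G_x$. We identify $x$ with the index of the component containing $1_x$. Note that any subgroup of $A_x$ contained in $S_x$ lies in one component.

**Lemma 3.3.**

(a) *For each $h\in G$ there is a unique $r(h)\in X^+$ such that $ec=r(h)(e)\,c$ for all $e\in Z$ and $c\in F_h$. Moreover, $r(x)=x$ for $x\in X$.*

(b) *For $c\in F_h$, the element $ac$ depends only on $a_{r(h)}$. We may therefore define $a_{r(h)}c=ac$.*

(c) *If $d(g)=r(h)$, then $F_gF_h$ lies in one component. When $F_gF_h\neq0$, call the index of that component $gh$. Then $d(gh)=d(h)$ and $r(gh)=r(g)$.*

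*Proof.* (a) By (P1), $ec\in\{0,c\}$ for every $c\in S_x$. For $c\ne0$, the resulting map $Z\to\{0,1\}$ preserves $0$, products and joins. Suppose nonzero $c,c'\in F_h$ had $ec=c$ and $ec'=0$. Then $e(c+c')\notin\{0,c+c'\}$, which is impossible. So the map depends only on $h$. Finally, $ez_x=(ze)_x=x(e)z_x$.

(b) If $r(h)\in X$ and $a_{r(h)}=0$, choose $z$ with $az=0$ and $r(h)(z)=1$. Then $ac=azc=0$. If $r(h)=\infty$, choose $z$ with $a=az$. Again $ac=azc=0$.

(c) For $b\in F_g$ and $c\in F_h$, the subgroups $bF_h$ and $F_gc$ are contained in $S_{d(h)}$. So each lies in one component. Suppose $bc$ and $b'c'$ were nonzero and in different components. Then $bc'$ and $b'c$ would lie in both components, and hence vanish. This gives
$$(b+b')(c+c')=bc+b'c'\notin S_{d(h)},$$
a contradiction. The formula for $r(gh)$ follows from $e(bc)=(eb)c$. ∎

For a block $T$, put $\sigma(T)=\bigcup_{t\in T}\sigma(t)$. For $x\in\sigma(T)$, let $\gamma_T(x)\in G_x$ index the unique component containing all the germs $t_x$.

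**Lemma 3.4.** *Let $T,T'$ be blocks.*

(a) *If $u\in S$ and $u_x\in F_{\gamma_T(x)}$, then $u_{x'}\in F_{\gamma_T(x')}$ for all $x'\in\sigma(T)$ near $x$.*

(b) *The map $r\circ\gamma_T$ is continuous on $\sigma(T)$. For each $e\in Z$ there is $w\in Z$ with $et=tw$ for all $t\in T$.*

(c) *The set $TT'$ is a block. For $x\in\sigma(TT')$, all terms in the following identity are defined, and*
$$\gamma_{TT'}(x)=\gamma_T\big(r(\gamma_{T'}(x))\big)\,\gamma_{T'}(x).$$

*Proof.* (a) The finitely many relations $(u+t)_x\in S_x$ persist. At $x'$, use some $t\in T$ with $t_{x'}\ne0$.

(b) The value $\epsilon(x)=r(\gamma_T(x))(e)$ is determined by the finitely many equations $(et)_x=\epsilon(x)t_x$. These persist, so $\epsilon$ is locally constant on $\sigma(T)$. Choose $w$ with $\sigma(T)\cap X_w=\epsilon^{-1}(1)$. Then $et$ and $tw$ have the same germs.

(c) All germs of $TT'$ at $x$ vanish unless both $h=\gamma_{T'}(x)$ and $g=\gamma_T(r(h))$ are defined. In that case they lie in $F_gF_h$. Now apply Lemmas 3.3(c) and 3.1(b). ∎

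**Lemma 3.5.** *Suppose each $s\in S$ lies in a block $T$ for which there is $e\in Z$ such that $te=t$ for all $t\in T$, and such that $Tu=\{0\}$ implies $eu=0$ for all $u\in S$. Then (P5) holds. In particular, (R) implies (P5).*

*Proof.* Choose such a pair $(T_i,e_i)$ for each $s_i$, and put $z_1=e_1$. By Lemma 3.4(b), choose $z_2\le e_2$ with $z_1t=tz_2$ for all $t\in T_2$. Then choose $z_3\le e_3$ with $z_2t=tz_3$ for all $t\in T_3$. The three equations in (P5) hold.

If $T_1T_2T_3w=\{0\}$, then $T_2z_2T_3w=z_1T_2T_3w=\{0\}$. Hence $T_3z_3w=z_2T_3w=\{0\}$, and so $z_3w=0$. ∎

## 4. From bundles to triples

Let $F\to G$ be nondegenerate and put $(A,S,Z)=(A(F),S(F),Z(F))$. Since $1_x\ne0$, the Stone space of $Z$ is the unit space $X$.

For $s\in\Gamma(U)$ we have $s=s1_{d(U)}$ and $1_Ks=s1_{d(KU)}$, which gives (P1). If $K\cap L=\emptyset$, then $UK\cup VL$ is a slice, which gives (P2).

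Elements of $A$ need not be continuous on $G$. The next lemma is the substitute for continuity.

**Lemma 4.1.** *Restriction to $d^{-1}(x)$ induces an isomorphism $A_x\cong\bigoplus_{d(g)=x}F_g$ carrying $S_x$ onto $\bigcup_{d(g)=x}F_g$.*

*Proof.* Every element of $F$ is a value of a section over a slice, so only injectivity needs proof. Suppose $a=\sum a_i$ vanishes on $d^{-1}(x)$, where $a_i\in\Gamma(U_i)$.

Multiply on the right by $1_K$ for a small compact open $K\ni x$. Since each $d(U_i)$ is clopen, we may discard zero terms and assume that $d(U_i)=K$ for all $i$. Since $d$ is a local homeomorphism, we may also assume that $U_i=U_j$ whenever these slices have the same point over $x$.

After combining terms with equal slices, the points $g_i\in U_i$ over $x$ are distinct. Then $a_i(g_i)=a(g_i)=0$. As $F$ is a sheaf, $a_i$ vanishes near $g_i$ in $U_i$. Shrinking $K$ again gives $a1_K=0$. ∎

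By Lemma 3.2, (P3) and (P4) hold, and the components are the fibres of $F$.

For (P5), let $s_i\in\Gamma(U_i)$. Take the sets $T_i$ from nondegeneracy and adjoin $s_i$ to $T_i$. Let $z_1,z_2,z_3$ be the characteristic sections of $d(U_1)$, $d(U_1U_2)$ and $d(U_1U_2U_3)$. The three equations follow from $d(d(U)V)=d(UV)$. At every point of $X_{z_3}$, some element of $T_1T_2T_3$ has nonzero germ. So $(A,S,Z)$ is a Pierce triple.

## 5. From triples to bundles

Let $(A,S,Z)$ be a Pierce triple, with $G$ as in Section 3. Put $F=\{(g,c):g\in G,\ c\in F_g\}$ and $p(g,c)=g$.

**Lemma 5.1.** *Suppose $d(g_1)=r(g_2)$ and $d(g_2)=r(g_3)$. Then there are blocks $T_i$ with $\gamma_{T_i}(d(g_i))=g_i$ such that $\sigma(T_1T_2T_3)$ is a neighbourhood of $d(g_3)$.*

*Proof.* Put $x_i=d(g_i)$. Choose $s_i\in S$ with $0\ne(s_i)_{x_i}\in F_{g_i}$, and apply (P5). From $s_1=s_1z_1$ we get $x_1\in X_{z_1}$. So $(z_1s_2)_{x_2}\ne0$, which gives $x_2\in X_{z_2}$. In the same way, $x_3\in X_{z_3}$.

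The closed set $\sigma(T_1T_2T_3)$ meets every nonempty $X_w\subseteq X_{z_3}$. It therefore contains $X_{z_3}$. ∎

**The algebraic structure.** In the situation of Lemma 5.1, some $(t_1t_2t_3)_{x_3}$ is nonzero. Writing $c_i=(t_i)_{x_i}$, this germ equals both $(c_1c_2)c_3$ and $c_1(c_2c_3)$. Hence $(g_1g_2)g_3$ and $g_1(g_2g_3)$ are defined and equal.

Applying this to $(g,h,d(h))$ shows that $gh$ is defined whenever $d(g)=r(h)$. The product on $F$ is associative because the product of $A$ is. The elements $1_x$ are identities in $F$, so the points of $X$ are identities in $G$.

**The topologies.** We use the standard construction of étale spaces. Suppose a set over $X$ is covered by sections defined on open sets, any two of which agree on an open set. Then there is a unique topology in which these sections are continuous and the projection is a local homeomorphism.

For $G$, use the sections $\gamma_T$ restricted to the interior of $\sigma(T)$. They cover $G$, by Lemma 5.1 for $(g,d(g),d(g))$ together with Lemma 3.4(c). If two of them, $\gamma_T$ and $\gamma_{T'}$, agree at a point, then they agree nearby: apply Lemma 3.4(a) to each $u\in T'$.

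Thus $d$ becomes a local homeomorphism. The blocks $\{z\}$ show that $X$ is an open subspace. The map $r$ is continuous by Lemma 3.4(b). By Lemma 3.4(a), for every continuous local section $\gamma$ of $d$ and every $u\in S$,
$$\{x:u_x\in F_{\gamma(x)}\}\quad\text{is open.}\tag{2}$$

For $F$, use the sections $x\mapsto(\gamma(x),u_x)$ on the sets (2). They cover $F$, and any two agree on an open set by persistence. Then $p$ is a local homeomorphism, and the zero and identity sections are continuous.

If $u_x,v_x\in F_g$, then $u_x-v_x=s_x$ for some $s\in S$. This equation persists, so subtraction is continuous.

**Continuity of the products.** Fix a composable pair $(g,h)$ and put $x=d(h)$. Apply Lemma 5.1 to $(g,h,x)$, and put $T=T_1$ and $T'=T_2T_3$. Then $\gamma_T(d(g))=g$ and $\gamma_{T'}(x)=h$. Both $\sigma(TT')$ and the larger set $\sigma(T')$ are neighbourhoods of $x$.

Let $(g',h')$ be a composable pair near $(g,h)$, and put $x'=d(h')$. Then $x'\in\sigma(TT')$ and $h'=\gamma_{T'}(x')$. By (2), all germs of $T$ at $d(g')$ lie in $F_{g'}$. Lemma 3.4(c) therefore gives
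$$g'h'=\gamma_{TT'}(x').$$
This depends continuously on $h'$. Likewise, the product in $F$ is given locally by
$$(g',u_{d(g')})\,(h',v_{x'})=(\gamma_{TT'}(x'),(uv)_{x'}),$$
with $u,v\in S$ fixed. So it is continuous as well.

**Nondegeneracy.** Given a composable triple, take blocks $T_i$ from Lemma 5.1. By (2), there are slices $U_i\ni g_i$ on which $g\mapsto t_{d(g)}$ is a continuous section for every $t\in T_i$. Shrink $U_3$ so that $d(U_3)\subseteq\sigma(T_1T_2T_3)$. These sections witness nondegeneracy on $U_1\times U_2\times U_3$.

**Proposition 5.2.** *Let $\hat a(g)$ be the $F_g$-coordinate of $a_{d(g)}$. Then $a\mapsto\hat a$ is an isomorphism from $(A,S,Z)$ onto $(A(F),S(F),Z(F))$.*

*Proof.* The map is additive, and it is injective by Lemma 3.1(a). It is multiplicative because
$$(ab)_x=\sum_{d(h)=x}a_{r(h)}\,\hat b(h)=\sum_{d(h)=x}\ \sum_{d(g)=r(h)}\hat a(g)\hat b(h).$$
Clearly $\hat z=1_{X_z}$.

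Let $s\in S$. By (2), we can cover $\sigma(s)$ by finitely many disjoint compact open sets, each carrying a continuous section $\gamma$ of $d$ with $s_x\in F_{\gamma(x)}$. The union of their images is a slice $U$, and $\hat s\in\Gamma(U)$.

Conversely, a continuous section over a slice is given locally by germs of elements of $S$. By Lemma 3.1(c), it equals $\hat s$ for some $s\in S$. Hence $\hat S=S(F)$, and so $\hat A=A(F)$. ∎

**Proposition 5.3.** *Applied to the triple of a nondegenerate bundle $F\to G$, this construction returns $F\to G$ with its original topologies.*

*Proof.* Lemma 4.1 identifies the underlying sets, sources and fibre groups. For $0\neq c\in F_g$, we have $1_Kc=c$ exactly when $r(g)\in K$, so the ranges agree. The products agree because products of germs are computed by convolution and $0\ne F_gF_h\subseteq F_{gh}$.

For a slice $U$, choose a finite nonempty $T\subseteq\Gamma(U)$ with no common zero. Then $\gamma_T=(d|_U)^{-1}$. So the two étale topologies on $G$ share a covering family of continuous sections, and hence coincide. The same argument applies to $F$, using the sections $s\circ(d|_U)^{-1}$ with $s\in\Gamma(U)$. ∎

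## 6. Morphisms

Let $F,F'$ be nondegenerate bundles with triples $(A,S,Z)$ and $(A',S',Z')$. By Lemma 4.1, $F_\circ=\bigsqcup_xS_x$.

The sections $x\mapsto s_x$ define an étale topology on this set. In that topology the map $F\to F_\circ$ is a surjective local homeomorphism. So this topology is the quotient topology.

**Proposition 6.1.** *Extend each $\beta_y$ additively to $A_{f(y)}$, with $\beta_y=0$ when $f(y)=\infty$. The formula*
$$\pi(a)_y=\beta_y(a_{f(y)})\tag{3}$$
*gives a bijection between morphisms $(f,\beta):F\to F'$ and homomorphisms $\pi$ of triples.*

*Proof.* Let $(f,\beta)$ be a morphism and let $s\in\Gamma(U)$. The family $y\mapsto\beta_y(s_{f(y)})$ is continuous on the compact open set $f^{-1}(d(U))$ and vanishes elsewhere. By Lemma 3.1(c), it defines an element of $S'$. Hence (3) defines an additive map $\pi:A\to A'$ with $\pi(S)\subseteq S'$. Also $\pi(1_K)=1_{f^{-1}(K)}$.

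For multiplicativity it suffices to prove
$$\beta_y(ac)=\pi(a)\beta_y(c)\qquad(a\in A,\ c\in F_h,\ d(h)=f(y)).\tag{4}$$
If $\beta_y(c)=0$, both sides vanish by (M2). Otherwise, let $y'$ be the range of $\beta_y(c)$, so that $f(y')=r(h)$. If $r(h)=\infty$, then $ac=0$ and $\pi(a)_{y'}=0$, so both sides again vanish. If $r(h)\ne\infty$, then (M2) gives
$$\beta_y(ac)=\beta_{y'}(a_{f(y')})\beta_y(c)=\pi(a)\beta_y(c).$$

Conversely, given $\pi$, put $f(y)=y\circ\pi|_Z$. This map is continuous and sends $\infty$ to $\infty$. If $f(y)=\infty$, writing $a=az$ shows that $\pi(a)_y=0$. If $f(y)\in X_z$ and $az=0$, then $y\in X'_{\pi(z)}$ and $\pi(a)\pi(z)=0$. So (3) defines additive maps $\beta_y$.

These maps send $1_{f(y)}$ to $1_y$ and satisfy (4). The subgroup $\beta_y(F_h)$ is contained in $S'_y$, so it lies in one component. This gives (M1). Equation (4), first with $a\in Z$ and then with $a\in S$, gives (M2). Locally $\beta$ has the form $(s_{f(y)},y)\mapsto\pi(s)_y$, so it is continuous.

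The constructions are mutually inverse, because $\pi(1_K)=1_{f^{-1}(K)}$ determines $f$, and (3) then determines $\beta$. ∎

**Proof of Theorem A.** By (3), composition of homomorphisms corresponds to the composition of morphisms defined in Section 2. So the bundles form a category, and Section 4 and Proposition 6.1 give a fully faithful functor. It is essentially surjective by Proposition 5.2.

The last assertion follows from Proposition 5.3, since the construction in Section 5 depends only on the triple. ∎

For saturated bundles, morphisms have a more familiar form.

**Proposition 6.2.** *If $F$ is saturated, the arrow $h'=\phi(h,y)$ in (M1) is unique. The map $\phi$ is a continuous cofunctor, meaning that*
$$\phi(f(y),y)=y,\qquad f(r(\phi(h,y)))=r(h),\qquad\phi(gh,y)=\phi\big(g,r(\phi(h,y))\big)\phi(h,y).$$
*Moreover, $\beta$ lifts to a continuous map into $F'$ covering $\phi$.*

*Proof.* Take $U$ and $T=\{c_j\}$ as in (1). Applying $\pi$ to (1) shows that $\sigma(\pi(T))$ contains the open set $f^{-1}(d(U))$. So for $h\in U$ we have $\beta_y(F_h)\ne0$ and $\phi(h,y)=\gamma_{\pi(T)}(y)$. This proves uniqueness and continuity.

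The lift of $\beta$ is locally $y\mapsto(\gamma_{\pi(T)}(y),\pi(s)_y)$, so it is continuous. The identities follow from (M1), (M2) and $F_{gh}=F_gF_h$. ∎

## 7. Proof of Theorem B

By Lemma 3.5, (P1)–(P4) and (R) imply (P5). We now identify a Pierce triple with the triple of its bundle. Note that $s\in D$ exactly when $s_x\in F_x$ for all $x$, that is, when $s$ vanishes off $X$.

**Saturation.** Suppose $F$ is saturated and $s\in\Gamma(U)$. Partition $U$ into finitely many slices satisfying (1). The resulting sections $c_j$, together with $s$, form a block witnessing (R) with $e=1_{d(U)}$.

Conversely, assume (R). Given $g$, choose $s\in S$ with $0\ne s_x\in F_g$, and take $T$ and $e$ from (R). Then $x\in X_e$, so
$$1_x\in\sum_{t\in T}At_x\subseteq\sum_{d(h)=r(g)}F_hF_g.$$
Taking the $F_x$-coordinate shows that $hg=x$ for some $h$. Thus every arrow has a left inverse, and $G$ is a groupoid. Only $h=g^{-1}$ contributes to that coordinate, so $1_x\in F_{g^{-1}}F_g$.

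**Part 1.** If $G$ is a category and $s\in\Gamma(U)$, then $s=1_Ks$ for any compact open $K\supseteq r(U)$. Conversely, if $s=es$ and $0\ne s_x\in F_g$, then $r(g)(e)=1$, so $r(g)\neq\infty$.

**Part 2.** Let $u\in S^\dagger$, with $v$ as in the definition. Suppose $0\ne u_x\in F_g$, and put $y=r(g)$. From $u=u(vu)$ we get $v_yu_x=1_x$. From $v=v(uv)$ we then get $u_xv_y=1_y$. So the nonzero germs of $u$ are invertible. If $S^\dagger D$ generates $A$, every fibre contains such a germ.

Conversely, suppose $s_x\in F_g$ has inverse $t_y$, where $s,t\in S$. Choose $z,w\in Z$ with $x\in X_z$, $y\in X_w$, $tsz=z$ and $stw=w$. By (P1), write $ws=sz'$ and $zt=tw'$. Then $u=wsz$ and $v=ztw$ satisfy
$$vu=zz',\qquad uv=ww',\qquad uvu=u,\qquad vuv=v.$$
So $u\in S^\dagger$ and $F_g=u_xF_x$.

If this holds for every $g$, each germ of $A$ is a germ of the additive span $L$ of $S^\dagger D$. Since $LZ\subseteq L$, a finite partition as in Lemma 3.1(c) gives $L=A$.

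**Part 3.** For $s\in\Gamma(U)$, put
$$P_s=\{x\in\sigma(s):s_x\in F_x\}=\sigma(s)\cap(U\cap X).$$
This set is open in $\sigma(s)$. If $X$ is closed, it is compact. Conversely, if a finite set $T\subseteq\Gamma(U)$ has no common zero, then $U\cap X=\bigcup_{t\in T}P_t$. Since slices are Hausdorff and cover $G$, it follows that $X$ is closed exactly when every $P_s$ is compact.

Now $sw\in D$ if and only if $\sigma(s)\cap X_w\subseteq P_s$, and such sets cover $P_s$. Also, $sw\in szZ$ if and only if $\sigma(s)\cap X_w\subseteq X_z$. So $sZ\cap D=szZ$ exactly when $P_s=\sigma(s)\cap X_z$. Such a $z$ exists exactly when $P_s$ is compact.

**Comparison with [B].** An ample groupoid is Hausdorff exactly when its unit space is closed. So the conditions in parts 2 and 3 describe precisely Bice's ample ringoid bundles, with the convention $1_x\ne0$ that is implicit in [B]. These bundles are saturated, hence nondegenerate.

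For such a bundle, Bice's Steinberg ring is $(A,S_0,Z,\Phi)$. Here $\Phi$ is restriction to $X$, and $S_0$ consists of the elements of $A$ on whose support both $d$ and $r$ are injective. Our $S$ consists of the sums $\sum s_iz_i$ with $s_i\in S_0$ and pairwise orthogonal $z_i\in Z$.

In the other direction, $S_0=S^\dagger D$. The inclusion $\supseteq$ holds because, in the proof of part 2, $v_y$ determines $g$. The inclusion $\subseteq$ is Bice's result [B, §§9, 11] that each $s\in S_0$ is dominated by a $Z$-invertible element, which gives $s=u(vs)$ with $u\in S^\dagger$ and $vs\in D$.

A homomorphism $\pi$ of triples clearly preserves $S^\dagger$. It also preserves $D$: if $s=sz\in D$, then $\pi(s)+\pi(z)\in S'$, so every nonzero germ of $\pi(s)$ lies in a unit fibre. Therefore Bice's additive Steinberg morphisms are exactly our homomorphisms that commute with $\Phi$.

Finally, consider one of his Pierce morphisms $(\beta,\phi)$, where $\phi$ is a star-bijective functor. It becomes a morphism in our sense as follows. Let $f=\phi$ on the units in the domain of $\phi$, and $f=\infty$ elsewhere. Let $\beta_y(c)=\beta(g',c)$, where $g'$ is the lift of $p(c)$ with source $y$. Formula (3) is then his formula for the induced homomorphism. ∎

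The class of morphisms is strictly larger even for Bice's objects. For a field $k$ and a nontrivial group $H$, the augmentation $kH\to k$ is a homomorphism of triples that does not commute with $\Phi$.

## 8. Twisted Steinberg algebras

Let $R$ be a nonzero commutative unital ring and let $\Lambda$ be a subgroup of $R^\times$. A *$\Lambda$-twist* over $G$ is a ringoid bundle $F$ that is a sheaf of $R$-modules with bilinear product, together with an open set $\Sigma\subseteq F$ such that:

* $\Sigma$ contains the identities and is closed under products;
* each $F_g$ is free of rank one, and $\Sigma\cap F_g$ is the $\Lambda$-orbit of a basis vector.

For a groupoid, $F$ is the line bundle of a discrete twist $X\times\Lambda\to\Sigma\to G$, and $A(F)$ is the twisted Steinberg algebra. If $\Lambda=\{1\}$, then $F=G\times R$ and $A(F)$ is the ordinary Steinberg algebra. Local $\Sigma$-valued sections show that every twist is nondegenerate.

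**Theorem C.** *Let $A$ be an $R$-algebra and $Z$ a Boolean set in $A$. Then $(A,Z)\cong(A(F),Z(F))$ for a $\Lambda$-twist over an ample semicategory $G$ if and only if $A$ is spanned over $R$ by a subsemigroup $B$, with $Z\subseteq B=\Lambda B$, satisfying the following.*

* **(C1)** *For each $b\in B$ we have $Zb\subseteq bZ$. There is also $b^*\in Z$ with $bb^*=b$ such that $bb'=0$ implies $b^*b'=0$ for all $b'\in B$.*
* **(C2)** *Suppose $\sum_{i=1}^n\lambda_ib_i=0$, where $n\geq1$, $b_i\in B$ and $0\ne\lambda_i\in R$. Then $b_1^*\cdots b_n^*$ is a finite, possibly empty, join of elements $z\in Z$ such that $b_iz\in\Lambda b_jz$ for some $i\ne j$.*

*The base $G$ can be chosen to be a groupoid exactly when $B$ can be chosen to be an inverse semigroup with idempotent set $Z$. In that case (C1) is automatic.*

*Proof.* Given a twist, let $B$ consist of the $\Sigma$-valued continuous sections over slices. Then (C1) holds, with $b^*=1_{d(U)}$ for such a section $b$ over $U$.

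In (C2), at each point of $X_{b_1^*\cdots b_n^*}$ the germs $\lambda_i(b_i)_x$ are nonzero and sum to zero. By Lemma 4.1, two of them lie in the same fibre. So $(b_i)_x\in\Lambda(b_j)_x$ for some $i\neq j$. Persistence and compactness give (C2).

If $G$ is a groupoid, every element of the ample category $\Sigma$ has a left inverse, so $\Sigma$ is a groupoid. Using only compact open bisections then makes $B$ an inverse semigroup with idempotent set $Z$.

Conversely, given $B$, let $S$ consist of the sums $\sum\lambda_ib_iz_i$ with $\lambda_i\in R$, $b_i\in B$ and pairwise orthogonal $z_i\in Z$. For $b\in B$ we can write $z_ib=bw_i$ with $w_i\le b^*$. By (C1), the $w_i$ are again pairwise orthogonal. It follows that $S$ is a semigroup satisfying (P1) and (P2).

We have $S_x=\{\lambda b_x:\lambda\in R,\ b\in B\}$ and $\sigma(b)=X_{b^*}$. Any linear relation among germs lifts to $A$ after multiplying by an idempotent. So by (C2), representatives of the $\Lambda$-orbits of nonzero germs of $B$ at $x$ form an $R$-basis of $A_x$. Lemma 3.2 now gives (P3) and (P4). By (C1), the product of two composable nonzero germs of $B$ is nonzero, and hence is again a basis vector.

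The element $s=\sum\lambda_ib_iz_i$ lies in the block $\{s,\sum b_iz_i\}$. By the preceding paragraph, this block satisfies the hypothesis of Lemma 3.5 with $e=\bigvee b_i^*z_i$. So $(A,S,Z)$ is a Pierce triple.

Its bundle is a sheaf of $R$-modules, and the isomorphism in Proposition 5.2 is $R$-linear. Let $\Sigma$ be the set of nonzero germs of $B$. It is open because each $\sigma(b)$ is open, so it defines a $\Lambda$-twist.

Finally, suppose $B$ is inverse with idempotent set $Z$. Then (C1) holds with $b^*=b^{-1}b$, since $eb=b(b^{-1}eb)$. Also $b^{-1}b_x=1_x$ whenever $b_x\ne0$. So every arrow has a left inverse, and $G$ is a groupoid. ∎

## 9. Sharpness

Throughout this section, $k$ is a field.

**Axiom (P4) cannot be limited to bounded $n$.** Let $\ell\ge5$ be prime and let $\zeta$ be a primitive $\ell$-th root of unity. Take
$$A=\mathbb Q(\zeta),\qquad S=\bigcup_j\mathbb Q\zeta^j,\qquad Z=\{0,1\}.$$
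Any $\ell-1$ of these $\ell$ lines are independent. So (P1)–(P3), (P5) and (R) hold, as does (P4) for $n<\ell$. The relation $\sum_j\zeta^j=0$ violates (P4).

**Nonzero fibres do not determine the product of $G$.** Let $A=k\oplus kv_1\oplus kv_2\oplus kv_3$, with $v_iv_j=0$ for all $i,j$. This decomposition is a grading both by $\mathbb Z/4$ and by $(\mathbb Z/2)^2$. The two bundles have the same triple.

**Pointwise nonvanishing of products does not determine the topology of $G$.** Let $X=\mathbb N\cup\{\omega\}$ be a convergent sequence. Let $G=X\times\mathbb N$ be the bundle of additive monoids, with fibre $k\tau^m\subseteq k[\tau]$ over $(x,m)$.

Consider two topologies on $G$. The first is the product topology. In the second, the points over $\mathbb N$ are isolated, and $(\omega,m)$ has basic neighbourhoods $\{(\omega,m)\}\cup\{(n,0):n\ge N\}$. Only the first is Hausdorff.

In both cases, let the sheaf be constant over the units. For $m>0$, let sections near $(\omega,m)$ vanish at all sufficiently close points other than $(\omega,m)$. All products of composable fibres are nonzero.

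In both cases $S$ consists of the monomial-valued functions $s$ on $X$ such that $s(n)$ is eventually the constant term of $s(\omega)$. So the two triples coincide.

**The semigroup $S$ cannot be omitted, even for effective groupoids.** A Hausdorff effective ample groupoid is determined by its Steinberg algebra over $k$ together with the diagonal subalgebra [S2]. The following example, in the spirit of those in [E], shows that this fails without the Hausdorff property.

Assume $\operatorname{char}k\ne2$. Let $H=(\mathbb Z/2)^3$, with coordinate characters $\alpha_1,\alpha_2,\alpha_3:H\to\{\pm1\}$. Consider the two lists
$$\chi=(\alpha_1,\alpha_2,\alpha_3,\alpha_1\alpha_2\alpha_3),\qquad\chi'=(\alpha_1,\alpha_2,\alpha_3,\alpha_1\alpha_2).$$
Let $X$ be the one-point compactification of $\{1,2,3,4\}\times\{\pm1\}\times\mathbb N$. Let $G_\chi$ be the groupoid of germs of the action $h(i,\epsilon,n)=(i,\chi_i(h)\epsilon,n)$, and define $G_{\chi'}$ in the same way. Both are effective ample groupoids with isotropy group $H$ at the added point.

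The non-unit arrows in the closure of the unit space of $G_\chi$ are the nontrivial elements of $\bigcup_i\ker\chi_i$. There are six of these for $\chi$ and seven for $\chi'$. So $G_\chi\not\cong G_{\chi'}$.

The Steinberg algebra of $G_\chi$ consists of the pairs $(a,(m_n))$, with $a\in kH$ and $m_n\in M_2(k)^4$, such that $m_n=\rho_\chi(a)$ for all large $n$. Here
$$\rho_\chi(a)=\big(\varepsilon(a)P+\chi_i(a)(1-P)\big)_{i=1}^4,\qquad P=\tfrac12\begin{pmatrix}1&1\\1&1\end{pmatrix},$$
and $\varepsilon$ is the trivial character.

The characters of $H$ identify $kH$ with $k^8$. Let $\theta$ be the automorphism interchanging the coordinates $\alpha_1\alpha_2\alpha_3$ and $\alpha_1\alpha_2$. Then $\rho_{\chi'}\circ\theta=\rho_\chi$. Hence $(a,(m_n))\mapsto(\theta(a),(m_n))$ is an isomorphism of the two Steinberg algebras that is the identity on the diagonal.
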